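# Phase reduction of coupled Rulkov neurons: a discontinuous Kuramoto model and its critical couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of Rulkov bursting neurons have been compared with the generalized Kuramoto model by linearizing near synchrony and fitting one constant to simulations. We prove a phase reduction for these networks that needs neither step. It holds for slow adaptation, weak coupling and large degree, with small bounded noise, and its error bound is independent of the network size. The coupling function is an explicit integral of the spike-averaged voltage of one neuron. Unlike a sine, it jumps at zero phase difference. We obtain the coupling at which the order parameter of the incoherent state starts to grow. We also find a second threshold, absent from the sinusoidal model, above which nonidentical neurons keep an order parameter equal to one. Both are determined exactly for a uniform distribution of frequencies.

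## I. Introduction

A bursting neuron alternates between trains of spikes and silent intervals. In a network the trains may start together while the individual spikes remain unrelated. Such bursting synchronization is associated with pathological rhythms, and its control is easier to study if each neuron can be represented by a single phase.

Rulkov [1] introduced a two-dimensional map with chaotic bursts and explained their synchronization qualitatively, through avalanches of threshold crossings. Ferrari, Viana, Lopes and Stoop [2], following Batista *et al.* [3], argued that networks of these maps reduce to a generalized Kuramoto model. They assumed a stable periodic orbit, linearized the coupling function near synchrony, and replaced the linear term by a sine. The resulting critical coupling contains a constant fitted to the simulated transition.

Other approaches cover parts of the problem. Restrepo, Ott and Hunt [4] showed by formal linear response that the critical coupling of general maps is inversely proportional to the largest adjacency eigenvalue. Izhikevich [5] obtained discontinuous coupling functions for relaxation limit cycles from Malkin's theorem, and related them to fast threshold modulation [6]. Our coupling function has the structure he found, but his derivation requires a limit cycle, which a chaotic burster lacks. Phase descriptions of chaotic oscillators have also been proposed [7], and uniform-in-time mean-field limits have been proved for noisy maps in a contracting regime [8]. To our knowledge, no phase reduction has been proved for Rulkov networks.

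The main goal of this paper is to prove one, valid at all phase differences, and to derive the critical couplings from it. Section II treats a single neuron, and Section III specifies the networks. Section IV states the reduction. Section V discusses the critical couplings and compares them with Ref. [2]. Our conclusions are in Section VI, and the longer proofs are in the Appendices.

## II. Model of bursting neurons

We consider the map

$$x(n+1)=\frac{\alpha}{1+x(n)^2}+y(n)+\zeta(n),\qquad y(n+1)=y(n)-\sigma x(n)-\beta, \tag{1}$$

with $\alpha\in[4.1,4.3]$ and $x_*=-\beta/\sigma$ fixed. The $\zeta(n)$ are independent, with a fixed symmetric $C^\infty$ density that is positive exactly on $(-\eta,\eta)$. We take $\eta=0.005$, about $0.1$ mV in the calibration of Ref. [2]. The variance may be arbitrarily small.

With $u=y+\alpha$, the fast equation is

$$x\mapsto u-G(x)+\zeta,\qquad G(x)=\frac{\alpha x^2}{1+x^2}. \tag{2}$$

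Let $p>1$ solve $G'(p)=1$. Bursts start at a fold and end at a crisis [1]. With noise, these occur at the values given by

$$u_{\rm on}=G(p)-p-\eta,\qquad G(u_{\rm off}+\eta)=2u_{\rm off},\quad u_{\rm off}>1.245 .$$

**Proposition 1.**

(i) $1.245<u_{\rm off}<u_{\rm on}<1.495$.

(ii) For $u\in[u_{\rm off},u_{\rm on}]$, the silent interval $(-\infty,-p]$ and the active interval $[-u-\eta,u+\eta]$ are invariant under (2). Each carries a unique stationary law, which is exponentially mixing. The respective means $V_s(u)$ and $V_a(u)$ of $x-x_*$ are smooth in $(u,\alpha)$.

(iii) The *bursting condition*

$$V_s(u)<0<V_a(u)\qquad(u_{\rm off}\le u\le u_{\rm on}) \tag{3}$$

holds if $\beta/\sigma\in[1.5,1.6]$. It also holds if $\beta=\sigma$, $\alpha\le4.2$ and the noise variance is small enough.

The proof is in Appendix A. Condition (3) says that $u$ rises during silence and falls during spiking. We assume it from now on.

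A silent neuron becomes active at the first step with $x\ge-1$ (*onset*). An active neuron becomes silent at the first step with $x\le-p$ (*termination*). In the slow time $\sigma n$, the period and frequency are

$$T=\int_{u_{\rm off}}^{u_{\rm on}}\Big(\frac1{V_a}+\frac1{|V_s|}\Big)du,\qquad \Omega=\frac{2\pi}{T}.$$

The bursting frequency per step is $\omega=\sigma\Omega$. We define the phase by

$$\varphi=\Omega\int_u^{u_{\rm on}}\frac{du'}{V_a}\quad\text{(active)},\qquad \varphi=\chi+\Omega\int_{u_{\rm off}}^u\frac{du'}{|V_s|}\quad\text{(silent)}, \tag{4}$$

where $\chi$ is the first expression at $u=u_{\rm off}$, and $2\pi$ is added at each onset. These formulas extend smoothly a little beyond the thresholds.

The *waveform* $V(\varphi)$ equals $V_a$ on $(0,\chi)$ and $V_s$ on $(\chi,2\pi)$. We write $Y=1/V$. Since $V\,d\varphi=-\Omega\,du$, the waveform has zero mean.

## III. Networks of coupled Rulkov neurons

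As in Ref. [2], the network is

$$x_i(n+1)=\frac{\alpha_i}{1+x_i(n)^2}+y_i(n)+\varepsilon\sum_{j=1}^NA_{ij}x_j(n)+\zeta_i(n), \tag{5}$$

with the slow equation unchanged and independent noises. We assume $\varepsilon>0$, $A_{ij}\ge0$ and $A_{ii}=0$. A small parameter $\delta$ measures both coupling and diversity:

$$\varepsilon A=\delta W,\quad \sum_jW_{ij}\le C_0,\qquad \alpha_i=\alpha+\delta\tilde\alpha_i,\quad|\tilde\alpha_i|\le C_0 .$$

With $w=\max W_{ij}$ and $\delta$ fixed, we take the limit

$$N\to\infty,\qquad\sigma\log N\to0,\qquad w\log(N/\sigma)\to0. \tag{6}$$

For example, if $\sigma=1/N$, this admits global, Erdős–Rényi and small-world networks whose degrees are comparable and much larger than $\log N$. No graph limit is needed.

The phase $\varphi_i$ is given by (4), with parameter $\alpha_i$ and

$$u_i=y_i+\alpha_i+\varepsilon x_*\sum_jA_{ij}.$$

Initially each $u_i$ lies between its two thresholds, and the neuron is either silent with $x_i\in[-5,-1.7]$ or active with $|x_i|\le1$. The initial data are independent of the noise and otherwise arbitrary. We put

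$$t=\delta\sigma n,\qquad\theta_i=\varphi_i-\omega n,\qquad\nu_i=\frac{d\Omega}{d\alpha}\tilde\alpha_i,\qquad R=\frac1N\Big|\sum_je^{\mathrm i\theta_j}\Big| .$$

Appendix B shows that $\varphi_i$ advances at rate $\Omega+O(\delta)$ in slow time, up to an error $O(\delta)$. It therefore differs by $O(\delta)$ from the usual phase obtained by interpolating between onsets.

## IV. Generalized Kuramoto model

Define the coupling function by the Stieltjes integral

$$\Gamma(\psi)=\frac{\Omega^2}{2\pi}\oint V(\varphi+\psi)\,dY(\varphi). \tag{7}$$

The measure $dY$ includes the jumps $[Y]_0$ and $[Y]_\chi$. Hence $\Gamma$ is Lipschitz between the points of $\mathcal D=\{0,\chi,-\chi\}$, where we take right limits. It has zero mean. Its jump at the origin is

$$J=\frac{\Omega^2Q}{2\pi},\qquad Q=[V]_0[Y]_0+[V]_\chi[Y]_\chi=\sum_{u=u_{\rm on},\,u_{\rm off}}\frac{(V_a+|V_s|)^2}{V_a|V_s|}\ \ge8. \tag{8}$$

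**Theorem 1.** Fix $t_*>0$ and let $\kappa=\delta\log(1/\delta)$. There are constants $C$ and $\delta_0$, depending only on the neuron model, $C_0$ and $t_*$, with the following property. For each $\delta<\delta_0$, with probability tending to one in the limit (6),

$$\Big|\theta_i(t_2)-\theta_i(t_1)-\int_{t_1}^{t_2}\Big[\nu_i+\sum_jW_{ij}\Gamma(\theta_j-\theta_i)\Big]dt\Big|\le C\kappa+C\int_{t_1}^{t_2}\sum_jW_{ij}\mathbf 1\{\operatorname{dist}(\theta_j-\theta_i,\mathcal D)\le C\delta\}\,dt \tag{9}$$

for all $i$ and all $0\le t_1<t_2\le t_*$. Distances are taken modulo $2\pi$.

The proof is in Appendix B. The last term counts pairs that switch almost simultaneously. Appendix C treats such pairs in the synchronized state. When the phases have bounded densities they are negligible, as we now show.

Let the pairs $(\theta_i(0),\nu_i)$ be independent, with densities $f_i(\theta,\nu,0)$. The mean-field equation of the phase model is

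$$\partial_tf_i+\partial_\theta[(\nu+E_i)f_i]=0,\qquad E_i(\theta,t)=\sum_jW_{ij}\int\Gamma(\theta'-\theta)\rho_j(\theta',t)\,d\theta', \tag{10}$$

where $\rho_j=\int f_j\,d\nu$.

**Corollary 1.** Suppose that the solution of (10) has $\rho_i\le B$ on $[0,t_*]$, uniformly in $i$ and $N$. Let $\bar\theta_i$ solve $\dot{\bar\theta}_i=\nu_i+E_i(\bar\theta_i,t)$ from $\theta_i(0)$. Then, with probability tending to one,

$$\max_i\ \sup_{t\le t_*}|\theta_i-\bar\theta_i|\le C_B\,\delta\log(1/\delta).$$

*Proof.* Since $\Gamma$ has bounded variation, $E_i$ is Lipschitz in $\theta$. The $\bar\theta_j$ are therefore well defined and independent, with densities $\rho_j$. Apply Hoeffding's inequality on a grid of mesh $\delta$. It shows that $\sum_jW_{ij}\mathbf 1\{\bar\theta_j(t)\in U\}$ is within $O(\delta)$ of its mean, for all $i$, $t$ and arcs $U$. By bounded variation, $\sum_jW_{ij}\Gamma(\bar\theta_j-\theta)=E_i(\theta,t)+O(\delta)$ uniformly in $\theta$.

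Let $D(t)=\max_i|\theta_i-\bar\theta_i|$. The indices $j$ with $\bar\theta_j-\bar\theta_i$ within $2D+C\delta$ of $\mathcal D$ have total weight $O(D+\delta)$. For all other $j$, replacing $\theta$ by $\bar\theta$ changes $\Gamma$ by $O(D)$. Thus (9) gives $D(t)\le C_B\kappa+C_B\int_0^tD$, and Gronwall's inequality applies. ∎

## V. Discussion

In this Section $A$ is symmetric, with largest eigenvalue $\lambda_{\max}$. The detunings $\nu_i$ are independent, with a bounded symmetric density $g$ supported on $[-a,a]$. The bursting frequencies then have half-width $\Delta\omega=\sigma\delta a$.

### A. Onset of synchronization

Because $\Gamma$ has zero mean, $f_i=g/2\pi$ solves (10) with $E_i=0$. Unequal degrees thus cause no frequency shift in the incoherent state.

Consider initial data $f_i=(1+O(\epsilon))g/2\pi$. Along characteristics $d\log f_i/dt=-\partial_\theta E_i$, and $|\partial_\theta E_i|\le C\max_j\|\rho_j-1/2\pi\|_\infty$. For small $\epsilon$ the perturbation therefore remains $O(\epsilon)$ on $[0,t_*]$. By Corollary 1, the Rulkov network follows this solution.

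Put $c_i=\int e^{\mathrm i\theta}f_i\,d\theta$ and $z_i=\int c_i\,d\nu$, so that $R=|N^{-1}\sum_i z_i|+O(\kappa)$. Let

$$Z=\hat V_1\overline{\hat Y_1},\qquad\hat V_1=\frac1{2\pi}\oint Ve^{-\mathrm i\varphi}d\varphi,\qquad\hat Y_1=\frac1{2\pi}\oint Ye^{-\mathrm i\varphi}d\varphi .$$

Integration by parts in (7) gives $\hat\Gamma_1=-\mathrm i\Omega^2Z$, and so

$$\partial_tc_i=\mathrm i\nu c_i+\Omega^2Z\,g(\nu)\sum_jW_{ij}z_j+O(\epsilon^2)g(\nu). \tag{11}$$

We analyze the linear part in the standard way [4, 9].

**Theorem 2.** Let $\operatorname{Re}Z>0$. For uniform $g$, the linear part of (11) has an exponentially growing mode if and only if

$$\varepsilon>\varepsilon_1=\frac{2\sigma\,\Delta\omega\,\operatorname{Re}(1/Z)}{\pi\,\omega^2\lambda_{\max}}. \tag{12}$$

For general $g$ there is none if $\varepsilon\le\varepsilon_1/(2a\sup g)$. If $\operatorname{Re}Z<0$, the same holds with the smallest eigenvalue of $A$ in place of $\lambda_{\max}$.

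*Proof.* A mode $e^{st}$ with $\operatorname{Re}s>0$ exists exactly when, for some nonzero eigenvalue $\lambda$ of $W$,

$$\frac1{\lambda\Omega^2Z}=\int\frac{g(\nu)\,d\nu}{s-\mathrm i\nu}.$$

The real part of the right side lies in $(0,\pi\sup g)$, which gives the general bound. For uniform $g$ the right side is $(2\mathrm ia)^{-1}\log[(s+\mathrm ia)/(s-\mathrm ia)]$. This maps the right half-plane onto the entire strip with real part in $(0,\pi/2a)$. Substituting $W=\varepsilon A/\delta$ gives (12). ∎

Ferrari *et al.* wrote the critical coupling as $4a_{\rm fit}/(\pi\lambda_{\max})$. In our limit, (12) identifies

$$a_{\rm fit}=\frac{\sigma\,\Delta\omega\operatorname{Re}(1/Z)}{2\omega^2},$$

which depends only on the uncoupled neurons. Its independence of the network is consistent with their nearly equal values $0.016$, $0.017$ and $0.017$ for global, random and small-world networks.

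### B. Complete phase synchronization

Suppose now that $\|W-\lambda\mathbf 1\mathbf 1^{\mathsf T}/N\|\to0$ in operator norm, for some $\lambda>0$. This covers global coupling and the Erdős–Rényi networks of Section III. Start all neurons at the same phase. We say that *synchrony persists* if, for every $t_*$, $\min_{t\le t_*}R\to1$ in probability in the limit (6) followed by $\delta\to0$.

**Theorem 3.** In the network (5), synchrony persists if $J\lambda\inf_{[-a,a]}g\ge1$. It does not persist if $J\lambda<2a$. For uniform $g$ it therefore persists if and only if $J\lambda\ge2a$, so the critical coupling is

$$\varepsilon_2=\frac{4\pi\sigma\,\Delta\omega}{Q\,\omega^2\lambda_{\max}}\ \le\ \frac{\pi\sigma\,\Delta\omega}{2\,\omega^2\lambda_{\max}}. \tag{13}$$

The proof is in Appendix C. The upper bound in (13) requires no knowledge of the waveform. For the truncated Cauchy distribution of Ref. [2], $\inf g=1/\pi a$, and the transition lies between $\varepsilon_2$ and $\pi\varepsilon_2/2$.

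No choice of constants makes the sinusoidal model reproduce Theorem 3. In that model nonidentical oscillators cannot keep $R=1$ at finite coupling, and for uniform $g$ the order parameter jumps only to $\pi/4$ at threshold [10]. The mechanism here is closer to the avalanches of pulse-coupled oscillators [11].

The two thresholds need not coincide. For an idealized waveform that is constant on each branch, with duty cycle $d=\chi/2\pi$,

$$Q=\frac2{d(1-d)},\qquad Z=\frac{\sin^2\pi d}{\pi^2d(1-d)},\qquad\varepsilon_2=\varepsilon_1\sin^2\pi d .$$

For $d\ne1/2$ there is then a range of couplings in which synchrony persists although the incoherent state has no growing first harmonic.

## VI. Conclusions

In the regime (6), Rulkov networks reduce to a Kuramoto-type model with the discontinuous coupling function (7). Its first harmonic determines the constant that was previously fitted. Its jump produces a second threshold, for complete phase synchronization.

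The results are asymptotic, and we do not estimate their accuracy at $\sigma=0.001$. They do not cover the noiseless map, networks of bounded degree, or the transition in networks whose largest degree far exceeds $\lambda_{\max}$. For $\beta=\sigma$ and $\alpha>4.2$, condition (3) remains a hypothesis. Theorem 2 concerns the linear growth of the first harmonic only.

## Appendix A: The fast subsystem

Write $F(x)=u-G(x)$ and $b=u+\eta$. On the positive axis, $G'$ increases up to $1/\sqrt3$ and then decreases.

**Proof of (i).** We have $G'(1.62)>1>G'(1.68)$, so $1.62<p<1.68$. By concavity,

$$u_{\rm on}+\eta\le G(1.62)-1.62+0.06\,(G'(1.62)-1)<1.5 .$$

For $\alpha\le4.2$ this bound is below $1.425$.

The function $2u-G(u+\eta)$ is negative at $u=1.245$ and has slope above $1/3$ from there on. Thus $u_{\rm off}$ is well defined.

Put $b_0=0.73\alpha-1.65$, so that $b_0\le G(1.65)-1.65\le u_{\rm on}+\eta$. The inequality $u_{\rm off}+\eta<b_0$ is equivalent to $2(b_0-\eta)(1+b_0^{-2})-\alpha>0$. The left side decreases in $\alpha$ and exceeds $0.006$ at $\alpha=4.3$.

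**Proof of (ii).** Invariance follows from $u+\eta-G(p)\le-p$ and $G(b)\le2u$.

The positive fixed point $x_f$ of $F$ lies in $(0.4,0.55)$. Let $U_n$ be the open interval reachable in $n$ steps from a given point of $[-b,b]$, so that $|U_{n+1}|=|F(U_n)|+0.01$. We claim that some $U_n$ contains $x_f$.

Suppose not. Then no $U_n$ contains $-x_f$ either. Since $G'>1$ on $[0.15,1.5]$, the length grows by at least $0.01$ whenever $U_n$ misses $(-0.15,0.15)$.

Otherwise $U_n\subset(-x_f,x_f)$, and $U_n$ contains a point whose next three $F$-images have moduli at least $1.15$, $1.08$ and $0.7$. The next return to $(-x_f,x_f)$, if there is one, therefore takes $m\ge4$ steps. Working backwards with $u<1.5$ and $\alpha\ge4.1$, we find that $|x|$ is at most $1$, $1.25$ and $1.43$ on $U_{n+m-1}$, $U_{n+m-2}$ and $U_{n+m-3}$. There $|F'|$ is at least $2.05$, $1.56$ and $1.26$, respectively.

If $|U_n|=2r$, convexity of $G$ on $[-0.55,0.55]$ gives $|U_{n+1}|\ge G(r)+0.01\ge3.1r^2+0.01$. Applying the three expansions, and adding $0.01$ after each,

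$$|U_{n+m}|\ge12r^2+0.1\ge2r+0.01 .$$

The lengths are unbounded, which is a contradiction.

Once $x_f$ is reachable, it is reachable at all later times. The interval reachable from $x_f$ grows until it contains $[0.15,x_f]$. Two steps later it contains $0$.

For use in Appendix B we extend both chains to the whole line:

- In the *silent chain*, $G(x)$ is replaced by $G(-2)$ when $x\ge-1$.
- In the *active chain*, $G(x)$ is replaced by $0$ when $x\le-p$. This cut point stays fixed when $\alpha$ is perturbed.

A neuron always follows the chain of its present state.

On $x<-1$ the map $F$ is increasing, with a stable fixed point $x_s<-p$ and an unstable one in $(-p,-1)$. By monotonicity and the replacement rules, the silent chain can reach $x_s$ from every point, and the active chain can reach $[-b,b]$ from every point.

The transition densities depend continuously on the noiseless image of the starting point, which ranges over a bounded set. By compactness, after some fixed number of steps the density is bounded below near $x_s$ (silent chain) or near $0$ (active chain), uniformly in the starting point. This is Doeblin's condition, which gives uniqueness and uniform exponential mixing.

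The transition operators are smooth in $(u,\alpha)$ in the norm of operators on bounded functions. Hence Doeblin's condition holds on a neighbourhood of the parameter set. On that neighbourhood the stationary laws and the solutions of the Poisson equation are smooth, by perturbation of a simple isolated eigenvalue.

**Proof of (iii).** Silent values are below $-1.62$ and active values are above $-1.5$. This settles the case $\beta/\sigma\in[1.5,1.6]$, and gives $V_s<0$ for $\beta=\sigma$.

Let $\beta=\sigma$ and $\alpha\le4.2$, so that $u\le1.42$. As the variance tends to zero, weak limits of active stationary laws are $F$-invariant. By compactness it suffices to show that $x+1$ has positive mean under every $F$-invariant law on $[-b,b]$.

Each run $x_2,x_3,\dots$ of values below $-1$ is preceded by points $x_0,x_1$ with $|x_0|<0.34$ and $x_1>1$. Put $d_k=u-|x_k|$, so that $d_1=G(x_0)$. We have $G'\ge1.27$ on $[1,1.425]$ and $G''\le-1.5$ on $[1,1.42]$. Also $2u-G(u)\ge G(b)-G(u)$. During the run, therefore,

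$$d_{k+1}=2u-G(u-d_k)\ge0.0063+1.27d_k+0.75d_k^2 .$$

The iterates of the right side, starting from $0$ and rounded down, are

$$0.006,\ 0.014,\ 0.024,\ 0.038,\ 0.055,\ 0.079,\ 0.111,\ 0.157,\ 0.225,\ 0.330,\ 0.507 .$$

The loss over a run is $\sum_{k\ge2}(u-1-d_k)^+$. There are two cases.

- If $|x_0|\le0.1$, the loss is at most $u+1.75$. The gain $(x_0+1)+(x_1+1)$ is at least $u+1.85$.
- If $|x_0|>0.1$, then $d_1>0.04$ and the list starts at $0.055$. The loss is at most $1.57$ and the gain exceeds $2$.

Every run with its two preceding points thus contributes at least $0.1$. All other points contribute nonnegatively, and $-1$ is not a fixed point. The ergodic theorem gives the claim. ∎

## Appendix B: Phase reduction at arbitrary phase differences

Equation (5) can be written as

$$x_i(n+1)=v_i(n)-G_i(x_i(n))+\zeta_i(n),\qquad u_i(n+1)=u_i(n)-\sigma(x_i(n)-x_*),$$

with *drive* $v_i=u_i+I_i$ and input $I_i=\delta\sum_jW_{ij}(x_j-x_*)$. A subscript $i$ on single-neuron quantities refers to $\alpha_i$. Let $V_j(n)$ be $V_s$ or $V_a$ at $u_j(n)$, according to the state of neuron $j$, and put

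$$\bar I_i=\delta\sum_jW_{ij}V_j,\qquad\bar v_i=u_i+\bar I_i,\qquad L=\lceil\delta^2/\sigma\rceil .$$

A *window* is an interval of $L$ steps. Over a window $u_i$ changes by $O(\delta^2)$.

We stop the process if some $u_i$ moves farther than $C_1\delta$ from $[u_{\rm off},u_{\rm on}]$. Until then $|x_i|\le5$ and $I_i=O(\delta)$, with a constant independent of $C_1$. Steps 3 and 4 show that stopping does not occur if $C_1$ is large enough.

For a given neuron and time interval, each exceptional event below has probability $O(e^{-c(\delta)/\sigma})$ or $O(e^{-c(\delta)/w})$. By (6) their union has vanishing probability, and we discard it. Constants in $O(\cdot)$ do not depend on $\delta$ or $N$. We ignore the first $2L$ steps in the phase estimates, since they change the phases by $O(\delta)$.

**Step 1: no early switching.** A perturbation $O(\delta)$ of the drive changes each transition by $O(\delta)$ in total variation. By Doeblin's condition, a neuron that is silent throughout a window visits $(-\infty,-p_i]$, and one that is active throughout visits $[-1,1]$.

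The interval $(-\infty,-p_i]$ is invariant while $v_i\le u_{{\rm on},i}$. While $v_i\in[v_1,v_2]$, the interval $[-v_2-\eta,v_2+\eta]$ is invariant provided $G_i(v_2+\eta)\le v_1+v_2$. Using the slope bound of Appendix A, in the window preceding a switching we get

$$\max v_i>u_{{\rm on},i}\quad\text{(onset)},\qquad\max v_i\le u_{{\rm off},i}+3\operatorname{osc}v_i\quad\text{(termination)}. \tag{B1}$$

Here osc is the maximum minus the minimum. The same invariant intervals cover the initial data. Since $u_{\rm off}<u_{\rm on}$, they also prevent a neuron from switching back within one window. Thus switchings occur only within $O(\delta)$ of the thresholds, and those of one neuron are at least $c/\sigma$ steps apart.

**Step 2: the input.** We claim that

$$I_i(n)=\bar I_i(n)+O(\delta\kappa). \tag{B2}$$

Let $\varrho<1$ be the mixing rate and $M=\lceil\log\delta/\log\varrho\rceil$. Let $P_j$ be the transition operator of neuron $j$, with its state and $u_j$ frozen at time $n-M$, and let $\pi_j$ be its stationary law. Let $\tilde x_j$ start at $x_j(n-M)$ and follow the chain of that state, with the true drive and noise. It agrees with $x_j$ up to and including a switching.

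For bounded $H$, put $H_l=P_j^lH-\pi_jH=O(\varrho^l)$. Then

$$H_0(\tilde x_j(n))=H_M(\tilde x_j(n-M))+\sum_{l=0}^{M-1}\big[H_l(\tilde x_j(n-l))-H_{l+1}(\tilde x_j(n-l-1))\big].$$

Each bracket has conditional mean $O(\delta\varrho^l)$. Multiply by $W_{ij}$, sum over $j$, and reveal the noise variables one at a time. The centered brackets form a martingale whose squared increment bounds sum to $O(w)$. Azuma's inequality gives

$$\sum_jW_{ij}\,[H(\tilde x_j(n))-\pi_jH]=O(\delta).$$

First let $H$ be the indicator of the set in which neuron $j$ switches. Its stationary mean vanishes between the thresholds and is smooth, so $\pi_jH=O(\delta)$. The neighbours of $i$ that switch at any one step therefore have weight $O(\delta)$. Those that switch within $M$ steps have weight $O(\kappa)$. Taking next $H(x)=x-x_*$ proves (B2).

By Step 1, the total variation of $\bar v_i$ is $O(\delta)$ over a window and $O(1)$ over a unit of slow time.

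**Step 3: no late switching.** Suppose a silent neuron has $v_i\ge u_{{\rm on},i}+\delta^2$. Any noise value above $\eta-\delta^2/2$ raises $x_i$ by at least $\delta^2/2$. Onset therefore has probability at least $c(\delta)$ in each block of $O(\delta^{-2})$ steps. This situation cannot last for a window.

Suppose an active neuron has $\bar v_i\le u_{{\rm off},i}-C'\delta\kappa$ throughout a window, with $C'$ large. Split the window into $\lceil1/\delta\rceil$ parts. By (B2) and the variation bound, in one part the drive stays within $O(\delta\kappa)$ of its first value $v_0$. Under such a drive, the following sequence has probability at least $c(\delta)$ and length bounded in terms of $\delta$:

1. The neuron reaches $|x_i|\le\delta$. The density bound near $0$ from Appendix A applies, because the perturbed drive changes that density by only $O(\delta)$.
2. One noise value above $\eta-\delta^2$ gives $x_i\ge v_0+\eta-O(\delta\kappa)$.
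3. Noise values below $-\eta+\delta^2$ then make $x_i$ negative and increase $|x_i|$ until termination. Since $G_i(s)-s$ increases on $[1,p_i]$, each step adds at least $G_i(v_0+\eta)-2v_0-O(\delta\kappa)\ge\delta\kappa$.

This situation cannot last for a window either. Hence $u_i$ overshoots a threshold by at most $\max|I_i|+O(\delta\kappa)$.

Combining these facts with (B1), in the window before an onset we have

$$\min\bar v_i-O(\delta\kappa)\le u_{{\rm on},i}\le\max\bar v_i+O(\delta\kappa). \tag{B3}$$

At a switching of either kind at step $n$, with threshold $u_{{\rm th},i}$,

$$u_i(n)=u_{{\rm th},i}-\bar I_i(n-1)+O(\delta\kappa+\operatorname{osc}\bar I_i). \tag{B4}$$

**Step 4: motion between switchings.** Let $V^{(i)}(v)$ be the stationary mean of $x-x_*$ for the current state at drive $v$. Let $\Psi_v$ solve the Poisson equation $\Psi_v-P_v\Psi_v=x-x_*-V^{(i)}(v)$. Summing this equation along the orbit, we find that

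$$\sigma\sum_n\big[x_i(n)-x_*-V^{(i)}(v_i(n))\big]$$

consists of a martingale, boundary terms $O(\sigma)$, and a remainder bounded by $C\sigma\sum_n|v_i(n+1)-v_i(n)|$. The martingale is $O(\delta^2)$ by Azuma's inequality. Over bounded slow times the remainder is $O(\delta\kappa)$, by (B2) and the variation bound.

By (3), $u_i$ therefore moves toward the next threshold, up to an error $O(\delta\kappa)$. Together with the overshoot bound, this rules out stopping.

By (4), one step changes $\varphi_i$ by $\sigma\Omega_i(x_i-x_*)/V^{(i)}(u_i)+O(\sigma^2)$. The weight $1/V^{(i)}(u_i)$ has bounded variation, so summation by parts gives

$$\Delta\varphi_i=\sigma\sum_n\Omega_i\frac{V^{(i)}(u_i+\bar I_i)}{V^{(i)}(u_i)}+O(\delta\kappa)=\sigma\sum_n\big[\Omega+\delta\nu_i+\Omega^2Y'(\varphi_i)\bar I_i\big]+O(\delta\kappa). \tag{B5}$$

Here we used $\partial_u=-(\Omega/V)\partial_\varphi$, and $Y'$ is the derivative away from the jumps.

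**Step 5: one cycle.** If a switching occurs at $u_i=u_{{\rm th},i}-I$ with $I=O(\delta)$, then (4) shows that the phase jumps by

$$\Omega\,[Y]\,I+O(\delta^2), \tag{B6}$$

where $[Y]$ is $[Y]_0$ or $[Y]_\chi$. By (B5) and (B6), a cycle lasts $T+O(\delta)$ in slow time. During it, each difference $\psi_j=\theta_j-\theta_i$ changes by $O(\delta)$.

It follows that $V_j=V(\varphi_i+\psi_j)+O(\delta)$, except within slow time $O(\delta)$ of a switching of $j$. These exceptions contribute $O(\delta^2)$ to (B5). They affect (B4), including its oscillation term, only when $\psi_j$ is within $O(\delta)$ of $\mathcal D$. Adding (B5) and the two jumps, the change of $\theta_i$ over a cycle is

$$\delta T\nu_i+\delta\Omega\sum_jW_{ij}\oint V(\varphi+\psi_j)\,dY(\varphi)+O\Big(\delta\kappa+\delta\sum_jW_{ij}\mathbf 1\{\operatorname{dist}(\psi_j,\mathcal D)\le C\delta\}\Big).$$

The main term equals $\delta T[\nu_i+\sum_jW_{ij}\Gamma(\psi_j)]$. It agrees with the integral in (9) over that cycle up to an error of the same form. Summing over $O(1/\delta)$ cycles and enlarging $C$ proves (9), since incomplete cycles cost $O(\delta)$. ∎

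## Appendix C: Complete phase synchronization

**Step 1: regular neurons.** Call neuron $i$ *regular* if

$$|\zeta_i(n)|\le\eta-|\bar v_i(n+1)-\bar v_i(n)|$$

at every step. Since $W_{ii}=0$, the increment on the right is independent of $\zeta_i(n)$ given the past. Smoothness of the noise density gives $\mathbb P(|\zeta|>\eta-s)=O(s^3)$. The increments are $O(\delta)$ and their sum is $O(1/\delta)$. A neuron is therefore irregular with probability $O(\delta)$. By Markov's inequality, with probability $1-O(\sqrt\delta)$ at most $\sqrt\delta N$ neurons are irregular.

Put $b(n)=\bar v_i(n)+C\delta\kappa+\eta$, with $C$ from (B2). Suppose $|x_i(n)|\le b(n)$ and $\bar v_i(n)\ge u_{{\rm off},i}+C'\delta\kappa$, with $C'$ large. Then $|v_i-G_i(x_i)|\le b(n)-\eta$, so a regular neuron has $|x_i(n+1)|\le b(n+1)$. Thus it cannot terminate after a visit to $[-1,1]$ while this bound on $\bar v_i$ lasts. For regular neurons, (B3) therefore holds also at terminations, with $u_{{\rm off},i}$.

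**Step 2: nearly simultaneous switchings.** Near the origin write $\Gamma(\psi)=\Gamma_c(\psi)+J\mathbf 1\{\psi\ge0\}$, with $\Gamma_c$ Lipschitz.

By (B3), the value $I$ in (B6) is, up to $O(\delta\kappa)$, a convex combination of values of $\bar I_i$ from strictly before the switching. A neighbour $j$ of nearby phase thus contributes a fraction $s\in[0,1]$ of the jump $[V]$. This fraction is $1$ if $\theta_j-\theta_i>C\delta$. It is $0$ unless $j$ made the corresponding switching strictly before $i$. Of two neurons, at most one switches strictly first.

We now sum over cycles as in Appendix B, using $\Omega Q=TJ$. For regular neurons whose phases differ by less than $\frac12\min(\chi,2\pi-\chi)$, the contribution of $j$ to $\theta_i(t_2)-\theta_i(t_1)$ is $W_{ij}[\int\Gamma_c(\theta_j-\theta_i)\,dt+JS_{ij}]$, with total error $O(\kappa)$, where

$$S_{ij}\ge\int_{t_1}^{t_2}\mathbf 1\{\theta_j-\theta_i>C\delta\}\,dt-O(\delta),\qquad S_{ij}+S_{ji}\le t_2-t_1+O(\delta). \tag{C1}$$

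**Step 3: the limit.** Take any sequence with $\delta\to0$, with $N$ large enough at each stage, and with outcomes for which these estimates and the law of large numbers for the $\nu_i$ hold. By (9), the paths are within $O(\kappa)$ of uniformly Lipschitz ones. Along a subsequence, the empirical law of $(\nu_i,\theta_i(\cdot))$ converges to the law of some $(\nu,\theta(\cdot))$. Let $\theta'$ be an independent copy of $\theta$, with probability $\mathbb P'$ and expectation $\mathbb E'$.

If $\theta(t_0)$ is deterministic, the restriction on phase differences in Step 2 holds on an interval of fixed length after $t_0$, for all but a vanishing fraction of neurons. We work on such an interval. Put $K=J\lambda$ and $e=a-\nu$, and define $h$ by

$$\dot\theta=a-e+\lambda\,\mathbb E'\Gamma_c(\theta'-\theta)+h .$$

We claim that, for almost every $t$ and every $q$,

$$h\ge K\,\mathbb P'(\theta'>\theta)\ \text{ a.s.},\qquad\mathbb E[h;\theta>q]\le\tfrac K2\,\mathbb P(\theta>q)^2. \tag{C2}$$

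Consider sums $N^{-1}\sum_{ij}W_{ij}\Phi_{ij}$, where $\Phi_{ij}$ is a continuous function of the data of $i$ and $j$. In the limit we may replace $W_{ij}$ by $\lambda/N$. For product functions this is the norm assumption, and the general case follows by uniform approximation. A vanishing fraction of neurons contributes nothing, since row and column sums are bounded. The first inequality in (C2) then follows from the first in (C1), by approximating the indicator from below.

For the second, take a smooth bounded nondecreasing $\xi\ge0$ and put $\xi_i=\xi(\theta_i(t_1))$. By (C1),

$$\xi_iS_{ij}+\xi_jS_{ji}\le(t_2-t_1)\big[\min(\xi_i,\xi_j)+O(t_2-t_1)\big]+O(\delta).$$

Indeed, either the two phases are within $O(t_2-t_1+\delta)$, or only the lagging neuron has $S$ larger than $O(\delta)$. Sum with the symmetric weights $W_{ij}$, pass to the limit and differentiate. This gives $\mathbb E[h\,\xi(\theta)]\le\frac K2\mathbb E\min(\xi(\theta),\xi(\theta'))$. Approximating indicators from a countable family of such $\xi$ proves (C2).

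**Step 4: necessity.** If synchrony persists, $\theta(t)$ is deterministic, so $h=e+c(t)$ with $c$ deterministic. Since $h\ge0$ and $e$ takes values arbitrarily near $0$, we have $c\ge0$. Hence $a=\mathbb Ee\le\mathbb Eh\le K/2$.

**Step 5: sufficiency.** Let $\mathsf e$ be the quantile function of $e$. By hypothesis it has Lipschitz constant $\ell=1/\inf g\le K$.

Fix $\mu\in(0,1)$ and let $q(t)$ be the lower $\mu$-quantile of $\theta(t)$, which is Lipschitz in $t$. Put

$$r=\mathbb P(\theta>q),\qquad m=\mathbb P(\theta=q),\qquad c=a+\lambda\,\mathbb E'\Gamma_c(\theta'-q),$$

so that $1-m\le r+\mu\le1$. For almost every $t$,

$$\dot q\ge c+Kr-\mathsf e(r+\mu). \tag{C3}$$

To see this, suppose first that $m>0$. Almost every path located at $q$ has velocity $\dot q$, and on this set the essential infimum of $e$ is at most $\mathsf e(1-m)$. So (C2) gives (C3). If $m=0$, then $r=1-\mu$. By (C2), the paths near $q(t)$ at nearby times have velocity at least $c+Kr-\mathsf e(1)-o(1)$, which again gives (C3).

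Let $\Lambda=\mathbb E(\theta-q)^+$. Using (C2), (C3) and $\mathbb E[e;\theta>q]\ge\int_0^r\mathsf e$, we obtain

$$\dot\Lambda=\mathbb E[\dot\theta-\dot q;\theta>q]\le-\frac K2r^2+r\,\mathsf e(r+\mu)-\int_0^r\mathsf e+C\Lambda\le\frac{\ell-K}2r^2+\ell\mu+C\Lambda .$$

Since $\Lambda(t_0)=0$, Gronwall's inequality gives $\Lambda=O(\mu)$. The mass below $q$ is at most $\mu$, so $\mathbb E|\theta-q|=O(\mu)$. As $\mu$ is arbitrary, $\theta(t)$ is deterministic on the whole interval. Finitely many such intervals cover $[0,t_*]$, and hence $R\to1$ uniformly. ∎
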